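\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Result}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\def\x{\stackrel{\textstyle\otimes}{,}}
\def\C{\mathbb{C}}

\title{The Unavoidable Poles of the Elliptic Calogero-Moser R-Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which polynomials in the momenta occur as denominators of spectral parameter independent R-matrices for the $n$-particle elliptic Calogero-Moser model. For generic positions they are exactly the polynomials that vanish wherever the Lax matrix is derogatory. For $n\ge4$ it follows that no R-matrix is polynomial in the momenta, and that the least degree of a denominator lies between $n(n-3)/6$ and $(n-2)(n-3)/2$. An R-matrix is constructed for every possible denominator, and the determinant identity conjectured by Braden is proved for all $n$.
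\end{abstract}

\section{Introduction}

This paper concerns the R-matrices of the elliptic Calogero-Moser models and the way they must depend on the momenta. A Lax equation makes the traces $\Tr L^k$ conserved quantities. An R-matrix \cite{STS} writes the Poisson brackets of the entries of $L$ in terms of commutators, and so puts these traces in involution. Babelon and Viallet \cite{BV} proved the converse, that eigenvalues in involution give rise to an R-matrix. Their formula divides by differences of eigenvalues. It gives no information where eigenvalues meet, and since R-matrices are far from unique it does not tell us whether such poles are really needed.

For the standard Lax matrices of the rational and trigonometric models they are not: Avan and Talon \cite{AT} found R-matrices free of the momenta, and Feh\'er and Pusztai \cite{FP} described all such. For Krichever's elliptic Lax matrix \cite{Kr}, Sklyanin \cite{Sk} and Braden and Suzuki \cite{BS} found momentum independent R-matrices depending on two spectral parameters. These are singular when the parameters coincide, so they are not R-matrices for a single Lax matrix. Taking the spectral parameter to be a half-period, Braden and Suzuki showed that a momentum independent R-matrix exists for $n=2,3$ particles \cite{BS2} but not for $n\ge4$ \cite{BS}. Braden \cite{Br} then proposed an R-matrix rational in the momenta, with a determinant of degree $n(n-1)$ in its denominator. He showed that it is valid precisely when a certain identity between determinants of elliptic functions holds, and left this identity as a conjecture. Two questions arise. Is the conjecture true? And how complicated must the momentum dependence be: would a linear, or at least a polynomial, R-matrix suffice?

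We answer both. The conjecture holds for every $n$ (Result \ref{res:conj}). With hindsight this can also be extracted from \cite{BV} and the known involutivity of the traces, though we have not seen that recorded. Our main result (Result \ref{res:main}) concerns the second question. Recall that a matrix is \emph{derogatory} if some eigenvalue has two independent eigenvectors. We prove, for every value of the spectral parameter and generic positions, that a polynomial in the complex momenta is the denominator of an R-matrix if and only if it vanishes wherever $L$ is derogatory. The derogatory momenta form a set which is empty for $n\le3$ and has codimension three for $n\ge4$. This explains the threshold found by Braden and Suzuki and extends their theorem from degree zero to polynomials of every degree. The least degree of a denominator in fact grows quadratically with $n$ (Result \ref{res:deg}).

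Sections two and three give a general construction of R-matrices and the facts we need about the models. These are combined in section four to produce explicit R-matrices, and in section five we prove the conjecture. Section six exhibits the obstruction to removing the poles, and section seven determines all the denominators. We end with a short discussion.

\section{The Construction}

Let $L$ be an $n\times n$ Lax matrix. An R-matrix is an element $R$ of $gl_n\otimes gl_n$, depending on the point of phase space, such that
\begin{equation}
\{L\x L\}=[R,L\otimes1]-[R^T,1\otimes L],
\label{rmatrix}
\end{equation}
where $R^T$ is $R$ with its two factors exchanged. We view tensors as bilinear forms on matrices, writing $R(X,Y)=\Tr(R\;X\otimes Y)$ and $B(X,Y)=\Tr(\{L\x L\}\,X\otimes Y)$. Then (\ref{rmatrix}) reads
\begin{equation}
B=\partial R,\qquad (\partial R)(X,Y)=R([L,X],Y)-R([L,Y],X).
\label{forms}
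\end{equation}
This is a linear equation at each point of phase space. It can have a solution at a given point only if
\begin{equation}
B(X,Y)=0\quad\text{whenever}\quad [L,X]=[L,Y]=0.
\label{C2}
\end{equation}
This is the constraint $(C2)$ of \cite{Br2,Br}.

We shall find that the Calogero-Moser bracket has the form
\begin{equation}
B(X,Y)=(\partial r)(X,Y)+\Tr\bigl(H[X,Y]\bigr)
\label{anomaly}
\end{equation}
for a tensor $r$ and a matrix $H$ that do not involve the momenta. Our task here is to absorb the last term while dividing by as little as possible.

Let $\chi(\lambda)=\det(\lambda-L)$, and define monic polynomials $\chi_m$ of degree $n-1-m$ by
\[
\frac{\chi(\lambda)-\chi(\mu)}{\lambda-\mu}=\sum_{m=0}^{n-1}\lambda^m\chi_m(\mu).
\]
By the Cayley-Hamilton theorem $\adj(\lambda-L)=\sum_m\lambda^m\chi_m(L)$. For any matrix $X$ we have
\begin{equation}
\kappa(X):=\sum_m L^mX\chi_m(L)=\sum_m\Tr\bigl(X\chi_m(L)\bigr)L^m .
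\label{kappa}
\end{equation}
Both sums are polynomial in $L$ and covariant under conjugation, so it is enough to check this when $L$ is diagonal with distinct eigenvalues $\lambda_i$ and $X$ is an elementary matrix $E_{ij}$. Both sums then equal $\delta_{ij}\chi'(\lambda_i)E_{ii}$.

Suppose now that we have a matrix $C$ and a scalar $D$ with
\begin{equation}
\kappa(C)=D\cdot1 .
\label{CD}
\end{equation}
Put $K_m=C\chi_m(L)$ and $\psi_m(X)=\sum_{s+t=m-1}L^sXL^t$, with $\psi_0=0$, so that $[L^m,X]=\psi_m([L,X])$. We write $DX=\sum_mXL^mK_m$, move $L^m$ to the left and apply (\ref{kappa}) to $XC$. This gives
\[
DX=\sum_m\Tr(XK_m)\,L^m-\sum_m\psi_m([L,X])\,K_m .
\]
Since $\Tr(H[X,Y])=-\Tr(X[H,Y])$, it follows that
\begin{align*}
D\Tr(H[X,Y])={}&\sum_m\Tr(XK_m)\Tr\bigl(H\psi_m([L,Y])\bigr)\\
&+\sum_m\Tr\bigl(\psi_m([L,X])K_m[H,Y]\bigr).
\end{align*}
Subtracting the same equation with $X$ and $Y$ exchanged, we find $2D\Tr(H[X,Y])=(\partial U)(X,Y)$, where
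\begin{equation}
U(X,Y)=\sum_{m=1}^{n-1}\Bigl(\Tr\bigl(\psi_m(X)K_m[H,Y]\bigr)-\Tr\bigl(H\psi_m(X)\bigr)\Tr(K_mY)\Bigr).
\label{U}
\end{equation}
We have therefore shown:

\begin{thm}\label{res:constr}
If (\ref{anomaly}) and (\ref{CD}) hold then $DB=\partial(Dr+\frac12U)$. In particular, wherever $D\ne0$ an R-matrix is given by
\begin{equation}
R=r+\frac{U}{2D}.
\label{R}
\end{equation}
\end{thm}

There are two useful ways of satisfying (\ref{CD}). Let $S$ be a ring of functions containing the constants and the entries of $L$.

(i) If $\Tr(CL^k)=0$ for $0\le k\le n-2$, the second sum in (\ref{kappa}) shows that (\ref{CD}) holds with $D=\Tr(CL^{n-1})$. For example, given matrices $C_0,\dots,C_{n-1}$ we may take $D=\det(\Tr C_jL^k)_{0\le j,k\le n-1}$, and let $C$ be the same determinant with its last column replaced by the matrices $C_j$. At a point where $L$ is not derogatory, $1,L,\dots,L^{n-1}$ are linearly independent, so constant $C_j$ can be chosen with $D\ne0$ there.

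(ii) Let $I\subset S[\lambda]$ be the ideal generated by the minors of order $n-1$ of $\lambda-L$, and suppose $D\in I\cap S$. Then $D=\sum_k\lambda^k\Tr(C_k\adj(\lambda-L))$ for some matrices $C_k$ over $S$. Substituting $L$ for $\lambda$ and using both sums in (\ref{kappa}) gives
\[
D\cdot1=\sum_kL^k\kappa(C_k)=\kappa\Bigl(\sum_kL^kC_k\Bigr).
\]
Thus (\ref{CD}) holds with a matrix $C$ over $S$.

\section{The Calogero-Moser Models}

We work with $n\ge2$ particles and complex canonical variables, $\{p_i,x_j\}=\delta_{ij}$. For a function $g$ we abbreviate $g(x_i-x_j)$ to $g_{ij}$. The Lax matrix \cite{Kr} is
\begin{equation}
L=\diag(p)+F,\qquad F=\sum_{i\ne j}f_{ij}E_{ij},\qquad
f(x)=\frac{\sigma(u-x)}{\sigma(u)\sigma(x)}\,e^{\zeta(u)x}.
\label{lax}
\end{equation}
Here $\sigma$, $\zeta$ and $\wp$ are the Weierstrass functions \cite{WW}, and the spectral parameter $u$ is fixed once and for all, with $\sigma(u)\ne0$. A non-zero coupling constant in front of $F$ is removed by rescaling the momenta. We also allow the degenerations $\sigma(x)=x$ and $\sigma(x)=\nu^{-1}e^{-\nu^2x^2/6}\sinh\nu x$. Positions are always taken with $\sigma(x_i-x_j)\ne0$ for $i\ne j$.

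Introduce the functions
\[
z(x)=\zeta(x)+x\wp(u),\qquad
h(x)=\frac{\partial f}{\partial u}=\bigl(\zeta(u-x)-\zeta(u)-x\wp(u)\bigr)f(x),
\]
of which the first is odd. They satisfy
\begin{align}
f'(x)&=-z(x)f(x)-h(x),\label{id1}\\
f(x)f(y)&=\bigl(z(x)+z(y)\bigr)f(x+y)+h(x+y).\label{id2}
\end{align}
Equation (\ref{id1}) follows by logarithmic differentiation. Equation (\ref{id2}) is the case $t=-u$ of the classical formula
\[
\frac{\sigma(x+y)\sigma(y+t)\sigma(t+x)}{\sigma(x)\sigma(y)\sigma(t)\sigma(x+y+t)}
=\zeta(x)+\zeta(y)+\zeta(t)-\zeta(x+y+t).
\]
We write $F'$, $Z$ and $H$ for the matrices with zero diagonal whose other entries are $f'_{ij}$, $z_{ij}$ and $h_{ij}$.

Near $x=0$ we have
\begin{equation}
\begin{aligned}
f(x)&=\frac1x-\frac{\wp(u)}2\,x+\frac{\wp'(u)}6\,x^2+O(x^3),\\
h(x)&=-\frac{\wp'(u)}2\,x+\frac{\wp''(u)}6\,x^2+O(x^3).
\end{aligned}
\label{expand}
\end{equation}
The numbers $\wp'(u)$ and $\wp''(u)$ are never both zero, for then $\wp$ would be a constant solution of $\wp''=6\wp^2-g_2/2$.

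The functions $f=1/x$ and $f=\nu/\sinh\nu x$ used by Avan and Talon are the limits $u\to\infty$ of the degenerate cases. They satisfy (\ref{id1}) and (\ref{id2}) with $z=-f'/f$ and $h=0$. Sections four and five apply to them as well, but sections six and seven require $u$ to be finite.

\section{The $gl_n$ Calogero-Moser R-Matrix}

Let $X_0$ denote the diagonal part of a matrix $X$, and $Z\circ X$ the matrix with entries $Z_{ij}X_{ij}$. Since $\partial L/\partial x_i=[E_{ii},F']$, we have
\begin{equation}
B(X,Y)=\Tr\bigl(Y[X_0,F']\bigr)-\Tr\bigl(X[Y_0,F']\bigr).
\label{B}
\end{equation}
We claim that (\ref{anomaly}) holds with the matrix $H$ just defined and with
\begin{equation}
r=\sum_{i\ne j}(z_{ij}E_{ji}-f_{ij}E_{ii})\otimes E_{ij},
\label{r}
\end{equation}
that is, $r(X,Y)=\Tr\bigl(Y(Z\circ X-X_0F)\bigr)$. This is a version of the relation of \cite{Sk,BS} at equal spectral parameters, the pole of their R-matrix leaving behind the term in $H=\partial L/\partial u$. A direct check is short.

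Because $z$ is odd, the claim is equivalent to
\[
[X_0,F']-[F',X]_0=Z\circ[L,X]-[L,Z\circ X]-[L,X]_0F-[L,(FX)_0]+[H,X].
\]
The momenta cancel from the right-hand side, which becomes
\[
Z\circ[F,X]-[F,Z\circ X]+(XF)_0F-F(FX)_0+[H,X].
\]
For $X=E_{kk}$ this is $[Z\circ F+H,E_{kk}]$, which equals $[E_{kk},F']$ by (\ref{id1}), as required. For $X=E_{kl}$ with $k\ne l$ only row $k$ and column $l$ can be non-zero. For $i,j\notin\{k,l\}$ the entries $(i,l)$ and $(k,j)$ are
\[
(z_{il}+z_{lk})f_{ik}+h_{ik}-f_{il}f_{lk},\qquad
f_{lk}f_{kj}-(z_{lk}+z_{kj})f_{lj}-h_{lj},
\]
and these vanish by (\ref{id2}). The entry $(k,l)$ is $f_{lk}f_{kl}-f_{kl}f_{lk}=0$. The entry $(l,l)$ is $z_{lk}f_{lk}+h_{lk}=-f'_{lk}$, and the entry $(k,k)$ is its negative. What remains is $f'_{lk}(E_{kk}-E_{ll})=-[F',X]_0$, and the claim is proved.

Result \ref{res:constr} now applies, and the particular form of $L$ lets us choose a denominator of low degree. For $n\ge3$ put $C_j=f_{1j}E_{1j}-f_{j1}E_{j1}$, so that $\Tr C_j=\Tr C_jL=0$, and let
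\begin{equation}
D_n=\det\bigl(\Tr C_jL^k\bigr)_{3\le j\le n,\ 2\le k\le n-1}.
\label{Dn}
\end{equation}
Let $C$ be the same determinant with its last column replaced by the matrices $C_j$. Then (i) gives $\kappa(C)=D_n\cdot1$. In
\[
\Tr C_jL^k=f_{1j}(L^k)_{j1}-f_{j1}(L^k)_{1j}
\]
the terms of degree $k-1$ in the momenta cancel, so this entry has degree at most $k-2$. Hence $D_n$ has degree at most $(n-2)(n-3)/2$.

It remains to see that $D_n$ is not zero. Set
\[
\theta_m=\sum_{k=2}^{m-1}\bigl(f_{1m}f_{mk}f_{k1}-f_{m1}f_{1k}f_{km}\bigr),\qquad m\ge3.
\]
This function does not vanish identically, as it has a pole at $x_m=x_2$ with residue $2f_{12}f_{21}$. We have $D_3=\theta_3$. In general the polynomials
\[
g_j^{(n)}(\lambda)=\Tr\bigl(C_j\adj(\lambda-L)\bigr),\qquad 3\le j\le n,
\]
have degree at most $n-3$ in $\lambda$. Since the $\chi_m$ are monic, the determinant of their coefficients is $\pm D_n$. For $j<n$, expanding the cofactors gives $g_j^{(n)}=-p_n\,g_j^{(n-1)}$ plus terms free of $p_n$, and $g_j^{(n-1)}$ has degree at most $n-4$ in $\lambda$. The polynomial $g_n^{(n)}$ is free of $p_n$, and its coefficient of $\lambda^{n-3}$ is $\Tr C_nL^2=\theta_n$. The coefficient of $p_n^{n-3}$ in $D_n$ is therefore $\pm\theta_nD_{n-1}$. Collecting these facts, together with (i), we have:

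\begin{thm}\label{res:exist}
The Lax matrix (\ref{lax}) has a holomorphic R-matrix near every point of phase space at which it is not derogatory. For $n\ge3$ an R-matrix is given by (\ref{U}), (\ref{R}) and (\ref{r}) with $D=D_n$. Its numerator is polynomial in the momenta. Its denominator has degree at most $(n-2)(n-3)/2$ in the momenta, and is a non-zero polynomial whenever $\theta_3\cdots\theta_n\ne0$.
\end{thm}

\section{The Constraint}

We next prove the conjecture of \cite{Br}. Regard a matrix $Y$ with zero diagonal as a column vector indexed by the ordered pairs $(ij)$ with $i\ne j$. Let $\Lambda$ be the matrix of the map sending $Y$ to the off-diagonal part of $[L,Y]$. Let $v$ and $w$ be the $n(n-1)\times n$ matrices
\[
v_{(ij),k}=-(\delta_{ik}-\delta_{jk})f_{ji},\qquad
w_{(ij),k}=-(\delta_{ik}-\delta_{jk})f'_{ij},
\]
with columns $v_k$ and $w_k$. (Our $v$ is called $u$ in \cite{Br}.) The conjecture is that, for all $k$ and $l$,
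\begin{equation}
\begin{vmatrix}0&v_k^T\\ w_l&\Lambda\end{vmatrix}
=\begin{vmatrix}0&v_l^T\\ w_k&\Lambda\end{vmatrix}.
\label{conj}
\end{equation}
Both sides are polynomial in $p$, and $\det\Lambda$ has leading part $\prod_{i\ne j}(p_i-p_j)$. We may therefore assume that $\Lambda$ is invertible, in which case (\ref{conj}) says that $v^T\Lambda^{-1}w$ is symmetric.

When $\Lambda$ is invertible, a matrix $X$ with $[L,X]$ diagonal is determined by $X_0$, so such matrices form a space of dimension $n$. This space contains the centraliser of $L$, whose dimension is at least $n$, so the two coincide. Thus $L$ is not derogatory. Its centraliser consists of the polynomials in $L$ and is commutative, and (\ref{anomaly}) shows that $B$ vanishes on it.

Now define $X^{(k)}$ to have diagonal part $E_{kk}$ and off-diagonal entries
\[
X^{(k)}_{ji}=-(v^T\Lambda^{-1})_{k,(ij)}.
\]
For $Y$ with zero diagonal we have $[L,Y]_{kk}=(v^TY)_k$, and so
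\[
\Tr\bigl(X^{(k)}[L,Y]\bigr)=(v^TY)_k-(v^T\Lambda^{-1}\Lambda Y)_k=0.
\]
Hence $[L,X^{(k)}]$ is diagonal, and $X^{(k)}$ lies in the centraliser. Finally $[E_{kk},F']_{ij}=-w_{(ij),k}$, so (\ref{B}) gives
\[
0=B(X^{(k)},X^{(l)})=(v^T\Lambda^{-1}w)_{lk}-(v^T\Lambda^{-1}w)_{kl}.
\]

\begin{thm}\label{res:conj}
The identity (\ref{conj}) holds for every $n$ and every $u$. Consequently the R-matrix proposed in \cite{Br} satisfies (\ref{rmatrix}).
\end{thm}

\section{The Obstruction}

At a derogatory point the centraliser of $L$ is not commutative, and the last term of (\ref{anomaly}) may violate (\ref{C2}). We now show that it does.

For the moment let $F$ and $H$ be any $n\times n$ matrices with zero diagonal. Put
\[
A(q)=\diag(q)+F,\qquad \Gamma=\{q\in\C^n:\ \operatorname{corank}A(q)\ge2\},
\]
and let $J\subset\C[q]$ be the ideal of minors of $A(q)$ of order $n-1$. With $e=(1,\dots,1)$, the matrix $L=A(p)$ is derogatory exactly when $p=q+\lambda e$ for some $q\in\Gamma$ and $\lambda\in\C$. This is the usual way of relating degenerate eigenvalues to a determinantal variety; see for example \cite{FPPV}.

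Suppose $A(q)$ has corank two. Let $V$ and $W$ be $n\times2$ matrices whose columns are bases of the kernels of $A(q)$ and $A(q)^T$. We call $q$ a \emph{simple} point of $\Gamma$ if
\begin{itemize}
\item[(a)] the matrices $W^TE_{ii}V$, $1\le i\le n$, span the $2\times2$ matrices, and
\item[(b)] the matrices $G=W^TV$ and $\tilde G=W^THV$ are linearly independent.
\end{itemize}
These conditions do not depend on the bases. As $V$ and $W$ can locally be chosen rational in the entries of $A$, the simple points form a Zariski open subset of $\Gamma$.

Condition (a) is one of smoothness. Near a point of corank two, $J$ is generated by the four entries of the Schur complement of an invertible submatrix of order $n-2$. In suitable bases the differential of this Schur complement is $\delta A\mapsto W^T\delta A\,V$. So (a) says that the four generators have independent differentials with respect to $q$.

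Condition (b) is the obstruction. At $p=q+\lambda e$ the matrices $X=V\alpha W^T$ and $Y=V\beta W^T$ commute with $L$ for all $2\times2$ matrices $\alpha$ and $\beta$. For the Calogero-Moser model (\ref{anomaly}) then gives
\[
B(X,Y)=\Tr\bigl((\tilde G\alpha G-G\alpha\tilde G)\beta\bigr).
\]
This vanishes for all $\alpha$ and $\beta$ only if $\tilde G_{ij}G_{kl}=G_{ij}\tilde G_{kl}$ for all indices, that is, only if $G$ and $\tilde G$ are dependent. By (\ref{C2}) we conclude that
\begin{equation}
\text{(\ref{rmatrix}) has no solution at $p=q+\lambda e$ when $q$ is simple.}
\label{noR}
\end{equation}

\medskip\noindent\emph{Removing fast particles.}
For a subset $\tau$ of $\{1,\dots,n\}$ with complement $\bar\tau$, let $A_\tau$ and $\Gamma_\tau$ be the corresponding objects built from the principal submatrices of $F$ and $H$. Consider a sequence of points $q\in\Gamma$ along which the coordinates in $\tau$ converge to some $q^*$, while those in $\bar\tau$ tend to infinity. We allow $F$ and $H$ to vary along the sequence, provided they converge. Then $A_{\bar\tau}^{-1}\to0$. The Schur complement
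\begin{equation}
A_\tau-F_{\tau\bar\tau}\,A_{\bar\tau}^{-1}F_{\bar\tau\tau}
\label{schur}
\end{equation}
has the same corank as $A$ and tends to $A_\tau(q^*)$, so $q^*\in\Gamma_\tau$.

If $q^*$ is simple, then (\ref{schur}) eventually has corank exactly two, and its kernel converges to that of $A_\tau(q^*)$. A vector $\xi$ in its kernel corresponds to the vector $(\xi,-A_{\bar\tau}^{-1}F_{\bar\tau\tau}\xi)$ in the kernel of $A$, and likewise for the transposes. So $V$ and $W$ can be chosen to converge to those of $q^*$, extended by zero rows. As (a) and (b) are open conditions, we have
\begin{equation}
q^*\in\Gamma_\tau,\quad\text{and if $q^*$ is simple then $q$ is eventually simple.}
\label{fast}
\end{equation}

\medskip\noindent\emph{At most three particles.}
A $2\times2$ matrix of corank two is zero, and a $3\times3$ matrix of corank at least two has rank at most one. Hence $\Gamma_\tau$ is empty for all $|\tau|\le3$ provided that, for distinct indices,
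\begin{equation}
F_{ij}\ne0,\qquad F_{ij}F_{jk}F_{ki}\ne F_{ji}F_{kj}F_{ik}.
\label{three}
\end{equation}
This holds for any antisymmetric $F$ with non-zero off-diagonal entries. It also holds for (\ref{lax}) at generic positions, because $\theta_3$ is not identically zero.

\medskip\noindent\emph{Four particles.}
Let $n=4$, and say that $(F,H)$ has property (P) if $\Gamma$ consists of exactly two points, both simple. This property is unchanged when $F$ and $H$ are multiplied by non-zero constants. We first verify it in a limiting case. Let $y_1,\dots,y_4$ be the fourth roots of unity, and for $j\ne k$ take
\[
\hat F_{jk}=\frac1{y_j-y_k},\qquad
\hat H_{jk}=y_j-y_k\quad\text{or}\quad\hat H_{jk}=(y_j-y_k)^2 .
\]
Add the minor of $A(q)$ with rows $123$ and columns $124$ to the minor with rows $124$ and columns $123$. By the antisymmetry of $\hat F$, and because $\prod_{k\ne j}(y_j-y_k)=4/y_j$, the sum is
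\[
2\bigl(q_1\hat F_{23}\hat F_{24}+q_2\hat F_{13}\hat F_{14}\bigr)=\tfrac12(y_1-y_2)(q_2y_1-q_1y_2).
\]
The same holds after any relabelling, so every point of $\Gamma$ has the form $q_j=cy_j$.

Let $e_m$ be the vector with entries $y_j^m$, so that $e_m^Te_l$ is $4$ if $m+l\equiv0\pmod4$ and is zero otherwise. For $q_j=cy_j$ we find
\begin{align*}
Ae_0&=ce_1+\tfrac32e_3,& Ae_1&=-\tfrac32e_0+ce_2,\\
Ae_2&=-\tfrac12e_1+ce_3,& Ae_3&=ce_0+\tfrac12e_2.
\end{align*}
The two $2\times2$ blocks have determinants $\pm(c^2+\frac34)$. Hence $\Gamma$ consists of the two points with $c^2=-\frac34$, and the corank there is two. Transposition sends $A$ to minus the matrix with $c$ replaced by $-c$, so we may take
\[
V=(e_0+2ce_2,\ e_1-2ce_3),\qquad W=(e_0-2ce_2,\ e_1+2ce_3).
\]
Then
\[
W^TE_{jj}V=\begin{pmatrix}4&-2y_j-4cy_j^3\\-2y_j+4cy_j^3&4y_j^2\end{pmatrix}.
\]
The four entries are linearly independent functions of $j$, which proves (a). Summing over $j$ gives $G=\diag(16,0)$. The two choices of $\hat H$ are $e_1e_0^T-e_0e_1^T$ and $e_2e_0^T-2e_1e_1^T+e_0e_2^T$, and they give respectively
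\[
\tilde G=\begin{pmatrix}0&32c\\32c&0\end{pmatrix},\qquad
\tilde G=\begin{pmatrix}0&0\\0&-96\end{pmatrix}.
\]
In both cases (b) holds, so $(\hat F,\hat H)$ has property (P).

Property (P) persists in a neighbourhood of $(\hat F,\hat H)$. Indeed, by (a) and the implicit function theorem each of the two points continues uniquely, and it remains simple. Suppose there were further points for a sequence of pairs tending to $(\hat F,\hat H)$. Pass to a subsequence along which each coordinate converges or tends to infinity. By (\ref{fast}) and (\ref{three}) no coordinate can tend to infinity. The points therefore converge to one of the original two, contradicting uniqueness.

We return to the Calogero-Moser model and put $x_j=\epsilon y_j$. By (\ref{expand}), $\epsilon F\to\hat F$ as $\epsilon\to0$. A suitable multiple of $H$ tends to the first choice of $\hat H$ if $\wp'(u)\ne0$, and to the second if $\wp'(u)=0$, for then $\wp''(u)\ne0$. So for small $\epsilon\ne0$ property (P) holds on a neighbourhood of the pair $(F,H)$.

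By Chevalley's theorem the pairs without property (P) form a constructible set, and so its Zariski closure equals its ordinary closure. Some polynomial in the entries of $F$ and $H$ therefore vanishes on this set but not at the pair just found. Evaluating it on the model gives a meromorphic function of $x$, not identically zero, and (P) holds wherever this function is non-zero.

\section{The Denominators}

Let $n$ be arbitrary again. Call the positions $x$ \emph{generic} if (\ref{three}) holds, every set of four particles has property (P), and $\theta_m\ne0$ for $3\le m\le n$. We have seen that the remaining $x$ lie among the zeros and poles of a meromorphic function which is not identically zero. In particular almost all real positions are generic.

Fix a generic $x$, and let $S=\C[p_1,\dots,p_n]$. We call $D\in S$ a \emph{denominator} if $DB=\partial N$ for some tensor $N$ with entries in $S$. For $D\ne0$ this means that $N/D$ is an R-matrix. Let
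\[
\Sigma=\{q+\lambda e:\ q\in\Gamma,\ \lambda\in\C\}
\]
be the set of momenta at which $L$ is derogatory. For $n\le3$ it is empty.

Suppose $n\ge4$. We first show that $\Gamma$ is not empty. Choose a set $\tau$ of four indices and a point $q^*\in\Gamma_\tau$. The matrix (\ref{schur}) is holomorphic in the coordinates $q_i$ for $i\in\tau$ and $1/q_i$ for $i\in\bar\tau$, and it reduces to $A_\tau$ when the latter vanish. By (a) and the implicit function theorem we obtain the following:
\begin{equation}
\begin{gathered}
\text{all sufficiently large values of the $q_i$, $i\in\bar\tau$, extend}\\
\text{to a point of $\Gamma$ whose other coordinates are near $q^*$.}
\end{gathered}
\label{branch}
\end{equation}

We now use two standard facts about the ideal of minors of order $n-1$ of an $n\times n$ matrix over a polynomial ring. Every irreducible component of its zero set has codimension at most four \cite{EN}. If the codimension is exactly four then the quotient ring is Cohen-Macaulay \cite{HE}, and so has no embedded primes.

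Take a component of $\Gamma$, of dimension $d\ge n-4$. Some $d$ of the coordinates are algebraically independent on it, so it contains a sequence along which these $d$ coordinates all tend to infinity. Passing to a subsequence, we may assume that the coordinates in some set $\tau$ converge and that the rest tend to infinity. Here $|\tau|\le n-d\le4$. By (\ref{fast}) the set $\Gamma_\tau$ is not empty, and (\ref{three}) forces $|\tau|=4$ and $d=n-4$. By (P) the limit is simple, so (\ref{fast}) shows that our component contains simple points.

Thus $\Gamma$ has pure codimension four, and its simple points are dense. By (a) the ring $\C[q]/J$ is reduced at these points. Having no embedded primes, it is reduced everywhere, so $J$ is the full ideal of polynomials vanishing on $\Gamma$. The map $(q,\lambda)\mapsto q+\lambda e$ from $\Gamma\times\C$ is finite, since $\lambda$ is a root of the monic polynomial $\chi$. Hence $\Sigma$ is a closed algebraic set of pure codimension three.

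We can now identify the denominators. If $D$ is a denominator, then by (\ref{noR}) it vanishes at $q+\lambda e$ for every simple $q$. These points are dense in $\Sigma$, so $D$ vanishes on $\Sigma$.

Conversely, suppose that $D$ vanishes on $\Sigma$. Expand $D(q+\lambda e)$ in powers of $\lambda$. Each coefficient vanishes on $\Gamma$ and so lies in $J$. (For $n\le3$ this is also true, $J$ being the whole ring.) Substituting $q=p-\lambda e$ shows that $D$ lies in the ideal $I$ of section two. By (ii) and Result \ref{res:constr}, $D$ is a denominator. This proves our main result.

\begin{thm}\label{res:main}
Let $L$ be the Lax matrix (\ref{lax}), for any value of $u$, and let the positions be generic. A polynomial in the momenta is the denominator of an R-matrix if and only if it vanishes on the set $\Sigma$ where $L$ is derogatory, and such an R-matrix is then given by (\ref{R}).

For $n\le3$ the set $\Sigma$ is empty. For $n\ge4$ it is non-empty of pure codimension three, and (\ref{rmatrix}) has no solution at any point of a dense subset of $\Sigma$. In particular, for $n\ge4$ no R-matrix is polynomial in the momenta.
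\end{thm}

The last statement applies equally to real momenta, since an identity between polynomials extends to complex values. We also see that no R-matrix on the complement of $\Sigma$, rational or not, can stay bounded near a point of $\Sigma$. If it did, a convergent sequence of its values would contradict (\ref{noR}).

It remains to estimate the degree of a non-zero denominator $D$ when $n\ge4$. Let $\tau$ be a set of four indices, and let $\pi\in\C^n$ have $\pi_i=\mu$ for $i\in\tau$ and $\pi_i\ne\mu$ otherwise. Apply (\ref{branch}) with $q_i=s(\pi_i-\mu)$ for $i\in\bar\tau$, and take $\lambda=s\mu$. As $s\to\infty$ we obtain points $s\pi+O(1)$ of $\Sigma$. The leading homogeneous part of $D$ therefore vanishes at $\pi$. By continuity it vanishes whenever four of the momenta are equal.

A theorem of Li and Li \cite{LL} states that the polynomials which vanish whenever four of their variables are equal form the ideal generated by the products
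\[
\prod_{m=1}^3\ \prod_{\substack{i<j\\ i,j\in P_m}}(p_i-p_j),
\]
where $P_1,P_2,P_3$ run over the partitions of $\{1,\dots,n\}$ into three possibly empty sets. Such a product is homogeneous of degree $\frac12\bigl(\sum_m|P_m|^2-n\bigr)$, which is at least $n(n-3)/6$. Together with Result \ref{res:exist} this gives:

\begin{thm}\label{res:deg}
For $n\ge3$ and generic positions, the least degree $d_n$ of a non-zero denominator satisfies
\[
\frac{n(n-3)}6\le d_n\le\frac{(n-2)(n-3)}2 .
\]
In particular $d_3=0$ and $d_4=1$, and the denominator (\ref{Dn}) has the least possible degree in these two cases.
\end{thm}

We remark that the obstruction is not confined to complex phase space. Take a rectangular lattice with real period $2\omega$, and let $u=\omega$. Then $f$ is a positive multiple of the Jacobi function $\mathrm{cn}/\mathrm{sn}$ with a rescaled argument. It is odd, has period $2\omega$, and satisfies $f'<0$ on $(0,2\omega)$. With an imaginary coupling constant the Lax matrix is Hermitian on the real phase space.

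Let $n$ be even and consider the equilibrium $x_j=2\omega j/n$, $p=0$. The vectors $e$ and $b=((-1)^j)_j$ lie in the kernels of $L$ and $L^T$. So $X=eb^T$ and $Y=be^T$ commute with $L$, and both have diagonal part $\diag(b)$. From (\ref{B}),
\[
B(X,Y)=2\bigl(b^TF'b-e^TF'e\bigr)=-4n\sum_{\substack{0<m<n\\ m\ \mathrm{odd}}}f'(2\omega m/n)>0 .
\]
This violates (\ref{C2}). At this equilibrium there is no R-matrix at all, although the traces of powers of $L$ are in involution everywhere.

\section{Discussion}

We have described the momentum dependence that a spectral parameter independent R-matrix for the elliptic Calogero-Moser model must have. At a fixed spectral parameter the bracket differs from a momentum independent R-matrix bracket by the single term $\Tr(H[X,Y])$. This term can be absorbed wherever $L$ is not derogatory, which proves Braden's conjecture. It cannot be absorbed at a generic derogatory point, and at generic positions such points first appear for four particles. Away from special positions, vanishing on them is the only condition on a denominator. The same conclusions hold for the rational and trigonometric models at finite $u$. Within this family of Lax matrices, the limits treated by Avan and Talon, for which $H=0$, are thus the only ones with an R-matrix polynomial in the momenta when $n\ge4$.

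Some questions are left open. Result \ref{res:deg} fixes the order of growth of $d_n$ but not its value for $n\ge5$. We have exhibited real points without an R-matrix but have not classified them. Finally, the construction of section two applies to any Lax matrix whose bracket has the form (\ref{anomaly}), and it would be interesting to know whether the models attached to other root systems behave in the same way.

\end{document}
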